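\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Rad}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Dimension Monotonicity of the Logarithmic Energy]{Dimension Monotonicity of the Logarithmic Energy: The Gaussian Orthogonal, Real Ginibre and Elliptic Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the penalized logarithmic energy of the mean spectral
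distribution of an $n\times n$ Gaussian matrix. Chafa\"i, Dadoun and Youssef
asked whether this energy decreases with $n$, and proved that it does for
three determinantal ensembles. Assiotis showed that it need not decrease for
general entry laws. We prove the decrease, in every dimension, for the Gaussian
orthogonal ensemble, the real Ginibre ensemble, and the elliptic Ginibre
ensemble with any parameter. In the orthogonal and elliptic cases we obtain
exact formulas, which show that the energy is completely monotone. Each proof
separates a complex ensemble from a correction. The orthogonal correction is
computed in Laguerre coordinates, where the energy is diagonal. The real Ginibre
correction is expanded in angular modes, all of which are positive.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The energy and the question}
For a random square matrix $\mathsf A$, let $\mu[\mathsf A]$ be the expectation
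of its empirical spectral distribution. The logarithmic energy of a probability
measure is
\[
 \En(\mu):=\iint\log\frac1{|z-z'|}\,\mu(\mathrm dz)\mu(\mathrm dz').
\]
On the line, and on the plane with a parameter $0\le\tau<1$, put
\[
 \F_{\mathbb R}(\mu):=\En(\mu)+\int\frac{x^2}2\dd\mu,\qquad
 \F_\tau(\mu):=\En(\mu)+\int\Bigl(\frac{(\Re z)^2}{1+\tau}
 +\frac{(\Im z)^2}{1-\tau}\Bigr)\dd\mu .
\]
Each functional has minimum $3/4$. The minimizers are the semicircle law and
the elliptic law, which for $\tau=0$ is the circular law.

Entropy is monotone along the classical and free central limit theorems.
Chafa\"i--Dadoun--Youssef \cite[Questions 1.1 and 1.2]{CDY} proposed an analogue
for the theorems of Wigner and Girko: \textit{does every increase of the dimension
lower the energy of the mean spectral distribution?} Let $H_n$ be the $n$th
harmonic number, $\gamma$ Euler's constant, and
$\omega_a:=\Gamma(a+1/2)/(\sqrt\pi\,\Gamma(a+1))$. For entries of variance $1/n$,
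they proved \cite[Theorems 1.1 and 1.2]{CDY} that $\F_{\mathbb R}$ for the
Gaussian unitary ensemble (GUE) and $\F_0$ for the complex Ginibre ensemble are,
respectively,
\begin{equation}\label{eq:CDY}
 U(n):=\frac34+\frac12\Bigl(\log n+\gamma+\frac1{2n}-H_n\Bigr),
 \qquad
 U(n)+\frac12\sum_{k>n}\frac{\omega_k}{k(k-1)}.
\end{equation}
We call a sequence \emph{completely monotone} if it has the form
$\int_0^1\xi^{n-1}\nu(\mathrm d\xi)$ with a positive measure $\nu$. Sums and
products preserve this property. By Binet's formula,
\begin{equation}\label{eq:Binet}
 U(n)=\frac34+\frac12\int_0^\infty\e^{-ns}
 \Bigl(\frac12\coth\frac s2-\frac1s\Bigr)\dd s .
\end{equation}
Hence $U$ is completely monotone, strictly decreasing and strictly convex.

\subsection{Two real ensembles}
Let $\mathsf G_n$ be a real Ginibre matrix, that is, an $n\times n$ matrix of
independent $\mathcal N(0,1)$ entries. Then
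$\mathsf M_n=(\mathsf G_n+\mathsf G_n^T)/\sqrt2$ belongs to the Gaussian
orthogonal ensemble (GOE).

\begin{theorem}[The orthogonal energy]\label{thm:GOE}
For every $n\ge1$,
\[
 \F_{\mathbb R}\bigl(\mu[\mathsf M_n/\sqrt n]\bigr)=U(n)+\frac{C(n)}{n^2},
 \qquad
 C(x):=\frac12\int_0^1\frac{1-\xi^x}{(1-\xi^2)^2}\,\Lambda(\xi)\dd\xi,
\]
where $\Lambda$ is given by \eqref{eq:Lambda} and satisfies
$0<\Lambda(\xi)\le1-\xi^2$. Consequently the energy is completely monotone,
strictly decreasing and strictly convex in $n$. Its excess over $3/4$ is
asymptotic to $(\log n)/(12n^2)$.
\end{theorem}

The measure in Theorem~\ref{thm:GOE} has second moment $1+1/n$, whereas
\cite[Question 1.1]{CDY} fixes the second moment at one. The decrease persists
under this normalization, where the penalty is constant.

\begin{theorem}[Unit variance]\label{thm:unit}
The sequence $\En(\mu[\mathsf M_n/\sqrt{n+1}])$, $n\ge1$, decreases strictly to
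$1/4$. Equivalently, the free entropy of these measures increases strictly to
that of the semicircle law.
\end{theorem}

The next statement answers \cite[Question 1.2]{CDY} for real Gaussian entries.
Here the mean spectral distribution is not rotation invariant, and it has a
singular part on the real axis.

\begin{theorem}[The real Ginibre energy]\label{thm:Ginibre}
The sequence $\F_0(\mu[\mathsf G_n/\sqrt n])$, $n\ge1$, decreases strictly to
$3/4$.
\end{theorem}

\subsection{The elliptic family}
Let $\mathsf H_n,\mathsf H_n'$ be independent GUE matrices with entries of unit
variance, and put
\[
 \mathsf X_{n,\tau}:=\sqrt{\tfrac{1+\tau}2}\,\mathsf H_n
 +\ii\sqrt{\tfrac{1-\tau}2}\,\mathsf H_n',\qquad
 \varrho_\tau(\theta):=\frac{1-\tau^2}{|1+\tau\e^{2\ii\theta}|^2}.
\]
This ensemble joins the two models in \eqref{eq:CDY}. Its monotonicity is left
as a problem in \cite[Section 1]{CDY}.

\begin{theorem}[The elliptic energy]\label{thm:elliptic}
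Let $\theta,\phi$ be independent and uniform on $[0,2\pi]$. For every $n\ge1$
and $0\le\tau<1$,
\[
 \F_\tau\bigl(\mu[\mathsf X_{n,\tau}/\sqrt n]\bigr)
 =U(n)+\frac1{2n^2}\,\E\int_0^{\varrho_\tau(\theta)}\frac p{1+p}
 \sum_{m=0}^{n-1}\Bigl|\frac{1+p\e^{\ii\phi}}{1+p}\Bigr|^{2m}\dd p .
\]
This sequence is completely monotone and decreases strictly to $3/4$.
\end{theorem}

\subsection{Method and relation to earlier work}
Besides the two cases in \eqref{eq:CDY}, the paper \cite{CDY} settles the square
Laguerre unitary ensemble and reports simulations for other entry laws and for
$\beta$-ensembles. Assiotis \cite{Assiotis} constructed non-Gaussian
counterexamples to both questions and asked under which stronger assumptions
the decrease survives. To our knowledge, it had not been proved in every
dimension for any real ensemble.

For the GOE we subtract the GUE density and expand the Fourier transform of the
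remainder in Laguerre functions. Its coefficients turn out to be explicit beta
integrals. The second difference of $n^2$ times the energy, taken with step two,
involves only one of these integrals, and is a moment sequence. The
parity-free form \eqref{eq:tail} of the remainder is the Hermite counterpart of
the diagonal completion used by Hutn\'ik \cite{Hutnik} for average singular
values. The differential equation \eqref{eq:ODE} is a form of the relation
between the GOE and GUE Laplace transforms found by Ledoux \cite{Ledoux}.

For the real Ginibre ensemble we use the densities of Edelman \cite{Edelman} and
Edelman--Kostlan--Shub \cite{EKS}. One dilation compares all nonradial modes in
adjacent dimensions. The radial mode is the expected number of eigenvalues in a
disc, studied in \cite{ABES}. There we compare the complex decrement with the
change of the real correction, a strategy also used in \cite{Hutnik}. The
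elliptic case reduces to the GUE by projection onto lines. At $\tau=0$ this
reduction is the familiar relation between Husimi and Wigner functions.

\subsection{Organization}
Section~\ref{sec:correction} computes the Laguerre coordinates of the GOE
density, and Section~\ref{sec:GOE} deduces Theorems~\ref{thm:GOE}
and~\ref{thm:unit}. Section~\ref{sec:Ginibre}, which can be read independently,
proves Theorem~\ref{thm:Ginibre}. Section~\ref{sec:elliptic} proves
Theorem~\ref{thm:elliptic}. A few small dimensions are checked in
Appendix~\ref{app:checks}.

\section{The orthogonal correction in Laguerre coordinates}\label{sec:correction}

We first write the energy as a quadratic form in the Fourier transform. We then
relate the GOE transforms in dimensions $n$ and $n\pm2$, and solve the resulting
recurrence.

\subsection{The energy as a quadratic form}
Let $\varphi_m$ be the orthonormal Hermite functions for which $\varphi_0^2$ is
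the standard normal density. With $\varphi_{-1}=0$,
\[
 (x/2+\partial)\varphi_m=\sqrt m\,\varphi_{m-1},\qquad
 (x/2-\partial)\varphi_m=\sqrt{m+1}\,\varphi_{m+1}.
\]
The eigenvalue density of $\mathsf H_n$, of total mass $n$, is
$k_n=\sum_{m<n}\varphi_m^2$. The Christoffel--Darboux formula gives
$k_n'=-\sqrt n\,\varphi_n\varphi_{n-1}$ and
\begin{equation}\label{eq:CD}
 k_n=\sqrt n\,(\varphi_n'\varphi_{n-1}-\varphi_n\varphi_{n-1}')
 =n\varphi_{n-1}^2-\sqrt{n(n-1)}\,\varphi_{n-2}\varphi_n .
\end{equation}

For an even Schwartz function $f$ put $\widehat f(t)=\int f(x)\cos(x\sqrt t)\dd x$.
This function is smooth on $[0,\infty)$ and rapidly decreasing with all its
derivatives, which justifies the integrations by parts below. The transform of
$\varphi_m^2$ is the Laguerre function $\ell_m(t)=\e^{-t/2}L_m(t)$. Hence
\[
 u_m:=\widehat{k_m}=\sum_{j<m}\ell_j=\e^{-t/2}L^{(1)}_{m-1}(t),\qquad u_0=0 .
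\]
We use the standard Laguerre identities
\begin{equation}\label{eq:Laguerre}
\begin{gathered}
 tu_m=m(\ell_{m-1}-\ell_m),\qquad (tu_m)'=\tfrac m2(\ell_{m-1}+\ell_m),\\
 u_m'=-\tfrac12u_m-\sum_{j<m}u_j,\qquad (tu_m')'=-u_m'-mu_m+\tfrac t4u_m .
\end{gathered}
\end{equation}
Define
\[
 (f,g):=\int_0^\infty fg\dd t,\qquad
 \langle f,g\rangle:=\int_0^\infty\bigl(fg-f(0)g(0)\e^{-t}\bigr)\frac{\mathrm dt}t,
\]
so that $\langle tf,g\rangle=(f,g)$. The standard normal law has energy
$\gamma/2$. The Fourier representation of the logarithm therefore gives, for an
even Schwartz density $f$ of mass $n$,
\begin{equation}\label{eq:energy}
 \En(f/n)=\frac\gamma2+\frac{\langle\widehat f,\widehat f\rangle}{2n^2}.
\end{equation}
The $\ell_m$ are orthonormal for $(\cdot,\cdot)$, so
$\langle\ell_{m-1}-\ell_m,\ell_j\rangle=\mathbf 1_{j<m}/m$ by \eqref{eq:Laguerre}.
It follows that $\langle\ell_m,\ell_j\rangle=-H_{\max(m,j)}$ and
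\begin{equation}\label{eq:uu}
 \langle u_n,u_n\rangle=-n^2H_n+\tfrac12n(n+1).
\end{equation}

\subsection{Three identities for the orthogonal density}
The eigenvalue density of $\mathsf M_n$, of mass $n$, is $\rho_n=k_n+r_n$, where
\[
 r_n=\varphi_{n-1}\psi_n,\qquad
 \psi_n(x)=\frac{\sqrt n}4\int\operatorname{sgn}(x-x')\varphi_n(x')\dd x'
 +\frac{\mathbf 1_{n\text{ odd}}}{\int\varphi_{n-1}};
\]
see \cite[Eq.~(4.36)]{WF}. For both parities,
\begin{equation}\label{eq:tail}
 \psi_n'=\tfrac12\sqrt n\,\varphi_n,\qquad
 \sqrt{n+1}\,\psi_n=\sqrt n\,(\varphi_{n+1}+\psi_{n+2}).
\end{equation}
Indeed, the two sides of the second identity have the same derivative. For even
$n$ both are odd functions. For odd $n$ they have the same limit at infinity,
because $\sqrt n\int\varphi_{n-1}=\sqrt{n+1}\int\varphi_{n+1}$.
Write $o_n=\widehat{\rho_n}$ and $R_n=\widehat{r_n}$, with $\rho_0=r_0=0$.

\begin{lemma}[Steps in the dimension]
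For $n\ge1$, and for $n\ge2$ in \eqref{eq:down},
\begin{gather}
 n(o_{n+2}-o_n)=2t(o_n'-o_n)+2u_n,\label{eq:up}\\
 (n-1)(o_n-o_{n-2})=2t(o_n'+o_n)+2u_{n-1},\label{eq:down}\\
 4(tR_n')'-2R_n'+(4n-2-4t)R_n=(3t-1)u_n.\label{eq:ODE}
\end{gather}
\end{lemma}

\begin{proof}
The ladder relations give
\begin{align*}
 2\rho_n'-x\rho_n&=-2\sqrt n\,\varphi_n\psi_n+k_n'-xk_n,\\
 2\rho_n'+x\rho_n&=2\sqrt{n-1}\,\varphi_{n-2}\psi_n+k_n'+xk_n .
\end{align*}
By \eqref{eq:CD} and \eqref{eq:tail},
\begin{gather*}
 (k_n'-xk_n)'=2n\varphi_n^2-2k_n,\qquad (k_n'+xk_n)'=2k_n-2n\varphi_{n-1}^2,\\
 (-2\sqrt n\,\varphi_n\psi_n)'=n(r_{n+2}-r_n+\varphi_{n+1}^2-\varphi_n^2),\\
 (2\sqrt{n-1}\,\varphi_{n-2}\psi_n)'
 =(n-1)(r_{n-2}-r_n+\varphi_{n-1}^2-\varphi_{n-2}^2).
\end{gather*}
Adding, we obtain
\begin{align*}
 (2\rho_n'-x\rho_n)'&=n(\rho_{n+2}-\rho_n)-2k_n,\\
 (2\rho_n'+x\rho_n)'&=-(n-1)(\rho_n-\rho_{n-2})+2k_{n-1}.
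\end{align*}
Their transforms are \eqref{eq:up} and \eqref{eq:down}. Finally, the Hermite
equation for $\varphi_{n-1}$ yields
\[
 r_n''+\Bigl(n-\frac12-\frac{x^2}4\Bigr)r_n
 =\sqrt n\,\varphi_{n-1}'\varphi_n+\frac{\sqrt n}2\varphi_{n-1}\varphi_n'
 =-\frac34k_n''-\frac14k_n,
\]
whose transform is \eqref{eq:ODE}.
\end{proof}

\subsection{A beta integral for the coordinates}
The coordinates that we need are
\[
 P_{n,m}:=(o_n,u_m),\qquad D_{n,m}:=-(R_n,u_m)=\min(m,n)-P_{n,m}.
\]
Put $\beta_n=\mathrm B(n/2,1/2)$, $\zeta=\e^{2\pi\ii/3}$, and
\[
 v(q)=\frac{1-q}{1+q},\qquad y(q)=\frac{1+q+q^2}{1-q+q^2},\qquad
 \mathrm d\pi_n=\frac2{\beta_n}\frac{v(q)^n\dd q}{\sqrt q\,(1-q)} .
\]
The square root is the principal one, continued to the negative axis from above.
On $(0,1)$, $\pi_n$ is a probability measure under which $w=v^2$ has the law
$\mathrm{Beta}(n/2,1/2)$. We write $\E_n$ for its expectation. Note that
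\begin{equation}\label{eq:cubic}
 y=\frac{3+w}{1+3w},\qquad v(q)y(q)=v(q^3).
\end{equation}

\begin{proposition}[Exact coordinates]\label{prop:coordinates}
Let $n\ge1$ and $T_{n,m}:=\Re\int_0^\zeta y^m\dd\pi_n$, integrated along the
segment. Then
\begin{align}
 P_{n,m}&=n-T_{n,m},&&m\ge\max(n-1,1),\label{eq:outer}\\
 P_{n,m}&=m+\tfrac12-\tfrac12\E_ny^m,&&0\le m\le n+1.\label{eq:inner}
\end{align}
Moreover, $P_{n,n}-P_{n,n-1}=2/3$, and
\begin{equation}\label{eq:J}
 J_n:=2D_{n,n}+3(P_{n,n+1}-P_{n,n})
 =\tfrac12\E_n\bigl[y^{n-1}(3-y)(3y-2)\bigr].
\end{equation}
\end{proposition}

\begin{proof}
Pairing \eqref{eq:up} with $u_m$, $m\ge1$, and using \eqref{eq:Laguerre} gives
\begin{equation}\label{eq:recurrence}
 n(P_{n+2,m}-P_{n,m})=m(P_{n,m+1}-4P_{n,m}+3P_{n,m-1})+2\min(m,n).
\end{equation}
We have $n\dd\pi_{n+2}=(n+1)v^2\dd\pi_n$ and
\[
 \bigl[((n+1)v^2-n)y^m-my^{m-1}(y-1)(y-3)\bigr]\dd\pi_n
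 =\frac4{\beta_n}\dd\Bigl(\frac{\sqrt q\,v^ny^m}{1+q}\Bigr).
\]
The primitive vanishes at $q=0,1,\zeta$. So the right side of \eqref{eq:outer}
satisfies \eqref{eq:recurrence} for $m\ge n$, and the right side of
\eqref{eq:inner} satisfies it for $m\le n$.

\smallskip\noindent\emph{The outer formula.}
By induction it suffices to treat $n=1,2$. We use
$(\e^{-bt},u_m)=1-(\frac{2b-1}{2b+1})^m$. Deform the segment into $[0,-1]$
followed by the unit arc from $-1$ to $\zeta$. On both pieces $y$ is real.

For $n=1$ the form $\mathrm d\pi_1=2\dd q/(\pi\sqrt q(1+q))$ is imaginary on both
pieces. A small quarter circle around the pole $-1$ contributes
$y(-1)^m=3^{-m}$. This agrees with $o_1=\e^{-t}$.

For $n=2$ we have $\mathrm d\pi_2=\mathrm d(2\sqrt q/(1+q))$. Integration by parts
removes the pole, since $y'(-1)=0$, and only the arc contributes to the real
part. With $a=|1+q|^2$,
\[
 T_{2,m}=-\int_0^1\frac2{\sqrt a}\,\partial_a\Bigl(\frac{1-a}{3-a}\Bigr)^m\dd a .
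\]
This equals $2-P_{2,m}$, because the unique solution of \eqref{eq:down} with
$n=2$ that is smooth at zero is
\[
 o_2(t)=2\e^{-t/2}-\int_0^1\frac2{\sqrt a}\,\partial_a\e^{-(1-a/2)t}\dd a .
\]

\smallskip\noindent\emph{The overlap.}
Let $j\in\{-1,0,1\}$ and $h_j=y^j/(1-q)$. Explicitly,
\[
 h_{-1}=\frac{1-q+q^2}{1-q^3},\quad h_0=\frac{1+q+q^2}{1-q^3},\quad
 h_1=\frac{1+3q+5q^2+5q^3+3q^4+q^5}{1-q^6}.
\]
In each case the Taylor terms with exponent $1$ modulo $3$ sum to
$(2j+1)q/(1-q^3)$. By \eqref{eq:cubic} and $\sqrt\zeta=-\bar\zeta$,
\begin{align*}
 \tfrac12\E_ny^{n+j}-T_{n,n+j}
 &=\frac1{\beta_n}\int_0^1v(q^3)^n
 \bigl[h_j(q)+\bar\zeta h_j(\zeta q)+\zeta h_j(\bar\zeta q)\bigr]\frac{\mathrm dq}{\sqrt q}\\
 &=\frac{3(2j+1)}{\beta_n}\int_0^1\frac{v(q^3)^n\sqrt q}{1-q^3}\dd q=j+\frac12 .
\end{align*}
The last step takes $q^3$ as the variable. Thus \eqref{eq:inner} holds for
$|m-n|\le1$; it is trivial for $m=0$. This covers $n=1,2$, and
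\eqref{eq:recurrence} supplies the remaining indices in dimension $n+2$.

The same substitution, applied to $h_0-h_{-1}$, gives $\E_n[y^{n-1}(y-1)]=2/3$.
Together with \eqref{eq:inner} this proves the last two assertions.
\end{proof}

\section{Monotonicity in the orthogonal case}\label{sec:GOE}

Put $A_n=\langle o_n,o_n\rangle$ and $2C_n=A_n-\langle u_n,u_n\rangle+n$, so that
$C_0=0$. Since $\int x^2r_n\dd x=n$, formula \eqref{eq:energy} gives
\[
 \F_{\mathbb R}\bigl(\mu[\mathsf M_n/\sqrt n]\bigr)=U(n)+C_n/n^2 .
\]
We have to show that $C_n=C(n)$. We compute the second difference of $C_n$
within each parity class, and then match the two classes at infinity.

\subsection{The second difference}

\begin{proposition}[Second difference with step two]\label{prop:second}
For every $n\ge2$,
\[
 -2(C_{n+2}-2C_n+C_{n-2})=\frac2{n^2-1}-\frac4{3(n-1)^2}+\frac{J_n}{n(n-1)^2}.
\]
\end{proposition}

\begin{proof}
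Drop the index $n$ from $o_n,R_n,P_{n,m}$, and put
\[
 D=D_{n,n},\qquad p=P_{n+1}-P_n,\qquad S=\sum_{m<n}D_{n,m},\qquad
 \sigma=\sum_{m<n}P_m .
\]

\smallskip\noindent\emph{Three pairings.}
By \eqref{eq:Laguerre} and $P_n-P_{n-1}=2/3$,
\begin{gather*}
 (R,u_n)=-D,\qquad (R,u_n')=\tfrac12D+S,\\
 (R,tu_n)=-n(p+\tfrac13),\qquad (R,(tu_n)')=\tfrac n2(p-\tfrac13).
\end{gather*}
Pair \eqref{eq:ODE} with $u_n$ and with $R'$. Since $R(0)=0$, we find
\begin{gather*}
 -2(R,u_n')-2(R,u_n)-3(R,tu_n)=2n,\\
 2(R,R)=(R,u_n')-3(R,(tu_n)').
\end{gather*}
Hence $2S=D-n+3np$ and $(R,R)=D/2$. Therefore
\begin{equation}\label{eq:sigmaM}
 2\sigma=n^2-D-3np,\qquad M:=(o,o)=n-\tfrac32D .
\end{equation}
By \eqref{eq:Laguerre} and \eqref{eq:ODE},
$4(to')'-2o'+(4n-2-4t)o=6\sum_{m<n}u_m$. Pairing this with $o$ gives
\[
 K:=\int_0^\infty t(o'^2+o^2)\dd t=\bigl(n-\tfrac12\bigr)M+\tfrac14n^2-\tfrac32\sigma .
\]

\smallskip\noindent\emph{The two steps.}
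Let $\delta_+=o_{n+2}-o$ and $\delta_-=o-o_{n-2}$. From \eqref{eq:up},
\eqref{eq:down} and the identity $nu_{n-1}-(n-1)u_n=t\sum_{m<n}u_m$, we get
\begin{align}
 \tfrac14n^2\langle\delta_+,\delta_+\rangle
 &=K+M-2n^2-P_n+2\sigma+\langle u_n,u_n\rangle,\notag\\
 \tfrac14(n-1)^2\langle\delta_-,\delta_-\rangle
 &=K-M-2n(n-1)+P_{n-1}+2\sigma+\langle u_{n-1},u_{n-1}\rangle,\label{eq:minus}\\
 \langle\delta_+-\delta_-,o\rangle
 &=-\frac{n^2+2M}n+\frac{n^2-2M}{n-1}-\frac{2\sigma}{n(n-1)}.\notag
\end{align}
The quantity $A_{n+2}-2A_n+A_{n-2}$ equals
$\langle\delta_+,\delta_+\rangle+\langle\delta_-,\delta_-\rangle
+2\langle\delta_+-\delta_-,o\rangle$. After inserting $K$ and \eqref{eq:uu}, it
becomes
\[
 -4(H_n+H_{n-1})-8-\frac2{n(n-1)}+\frac{1+4P_{n-1}}{(n-1)^2}-\frac{4P_n}{n^2}
 +\frac{2\sigma-2(2n-1)M}{n^2(n-1)^2}.
\]
Now use \eqref{eq:sigmaM}, $P_n=n-D$ and $P_{n-1}=n-D-2/3$. The result is
\[
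 -4(H_n+H_{n-1})-8+\frac4{3(n-1)^2}-\frac{2D+3p}{n(n-1)^2}.
\]
The corresponding second difference of \eqref{eq:uu} is
$-4(H_n+H_{n-1})-8+2/(n^2-1)$. Subtraction completes the proof.
\end{proof}

\subsection{Matching the two parities}

\begin{lemma}[Behaviour at infinity]\label{lem:parity}
We have $C_n=o(n)$ and $\limsup_{n\to\infty}(C_{n+1}-C_n)\le0$.
\end{lemma}

\begin{proof}
The functions $u_m/\sqrt m$, $m\ge1$, form an orthonormal basis of $L^2(t\dd t)$.
Hence $R_n/t=-\sum_mD_{n,m}u_m/m$. The coefficients decrease rapidly, because
$R_n/t$ is a Schwartz function on $[0,\infty)$. Evaluation at $t=0$ gives
$\sum_mD_{n,m}=n/2$. Expanding
$2C_n=\langle R_n,R_n\rangle+2\langle u_n,R_n\rangle+n$ in this basis, we obtain
$2C_n=I_n^-+I_n^+$, where
\[
 I_n^-=\sum_{m=1}^n\frac{D_{n,m}^2}m,\qquad
 I_n^+=\sum_{j\ge1}\frac{T_{n,n+j}^2+2jT_{n,n+j}}{n+j}.
\]

\smallskip\noindent\emph{The inner sum.}
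On $(0,1)$ we have $y\ge1$ and $v(q^3)\le\min\{\e^{-2q^3},3(1-q)\}$. Since
$\beta_n\sim\sqrt{2\pi/n}$, it follows that $\E_ny^n=O(n^{1/3})$. Thus
$0\le D_{n,m}=O(n^{1/3})$ uniformly for $m\le n$, and $I_n^-=o(n)$. Also
\[
 y\dd\pi_{n+1}=\frac{\beta_n}{\beta_{n+1}}v(q^3)\dd\pi_n
 \le\frac{\beta_n}{\beta_{n+2}}\dd\pi_n=\frac{n+1}n\dd\pi_n .
\]
By \eqref{eq:inner}, $D_{n+1,m+1}\le D_{n,m}+O(n^{-2/3})$ for $0\le m\le n$.
Therefore $I_{n+1}^-\le I_n^-+O(n^{-1/3}\log n)$.

\smallskip\noindent\emph{The outer sum.}
It remains to show that $I_n^+$ converges. Let $n$ be large and
$\varepsilon=n^{-1/3}$. Deform $[0,\zeta]$ into $[0,-\varepsilon]$ followed by
$[-\varepsilon,\zeta]$. The first segment gives an imaginary contribution. On the
second write $q=r\zeta-\varepsilon(1-r)$, $0\le r\le1$. There
$\Re q\le-\varepsilon$, $|q|\le1$ and $\Re(q^3)\ge r^3/2-O(\varepsilon^3)$. The
identities
\[
 1-|y|^2=\frac{-4(1+|q|^2)\Re q}{|1-q+q^2|^2},\qquad
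 1-|v(q^3)|^2=\frac{4\Re(q^3)}{|1+q^3|^2}
\]
give $|y|^j\le\e^{-a\varepsilon j}$ and $|v(q^3)|^n=O(\e^{-anr^3})$ with an
absolute constant $a>0$. Substituting $q=\varepsilon z$, we find
$\varepsilon T_{n,n+j}=O(\e^{-a\varepsilon j})$, and
\[
 \varepsilon T_{n,n+j}\longrightarrow T(s):=\sqrt{\frac2\pi}\,
 \Re\int_{-1}^{-1+\infty\zeta}\e^{-2z^3+2sz}\frac{\mathrm dz}{\sqrt z}
 \qquad\text{when }\varepsilon j\to s .
\]
By dominated convergence, $I_n^+\to\int_0^\infty(T^2+2sT)\dd s$.
\end{proof}

\subsection{The positive representation}
Let $W$ have the arcsine law on $(0,1)$. Let $V$ be independent of $W$, with
density $x/\sqrt{1-x^2}$ on $(0,1)$. Put
\[
 \Phi=\frac{\sqrt W\,(3+W)}{1+3W},\qquad h=\frac{4W(7-3W)}{(1+3W)^2}.
\]
By \eqref{eq:cubic}, $0<\Phi<1$. Define
\begin{equation}\label{eq:Lambda}
 \Lambda(\xi):=\int_\xi^1\bigl(2x^2-\E[h\,\mathbf 1_{V\Phi\le x}]\bigr)\frac{\mathrm dx}x,
 \qquad 0<\xi<1 .
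\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:GOE}]
We have $\PP(V\le x)\le x^2$ for all $x>0$, and
$\E(a+W)^{-1}=(a^2+a)^{-1/2}$ for $a>0$. Consequently
\[
 0\le\E[h\,\mathbf 1_{V\Phi\le x}]\le x^2\,\E\frac h{\Phi^2}
 =4x^2\,\E\frac{7-3W}{(3+W)^2}=\frac{10}{3\sqrt3}\,x^2<2x^2 .
\]
This proves $0<\Lambda(\xi)\le1-\xi^2$. In particular $C(n)$ is finite and
$C(n+1)-C(n)\to0$.

At $w=W$ we have $h=\frac12(3-y)(3y-2)$ and $\Phi=y\sqrt w$. Moreover
$\E V^{n-1}=\beta_{n+1}/2=\pi/(n\beta_n)$. So \eqref{eq:J} reads
\[
 J_n/n=\E\bigl[h\,(V\Phi)^{n-1}\bigr].
\]
Since $P_{1,m}=1-3^{-m}$, the case $n=1$ gives $\E h=J_1=4/3$. Fubini's theorem
now yields, for $n\ge2$,
\begin{align*}
 -2\bigl(C(n+2)-2C(n)+C(n-2)\bigr)&=\int_0^1\xi^{n-2}\Lambda(\xi)\dd\xi\\
 &=\frac2{n^2-1}-\frac{4/3-J_n/n}{(n-1)^2}.
\end{align*}
By Proposition~\ref{prop:second}, $C_n-C(n)$ is affine on each parity class. It
is $o(n)$ by Lemma~\ref{lem:parity}, hence constant on each class. The even
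constant is zero because $C_0=C(0)=0$. If the odd constant is $d$, then
$\limsup(C_{n+1}-C_n)=|d|$. So $d=0$ by the same lemma, and $C_n=C(n)$.

Both $1/n$ and $(1-\xi^n)/n=\int_\xi^1x^{n-1}\dd x$ are completely monotone, and
so is $C(n)/n^2$. Finally, $\Lambda(\xi)\sim(2-\E h)(1-\xi)=\frac23(1-\xi)$ as
$\xi\uparrow1$. Hence $C(n)\sim(\log n)/12$, while $U(n)-3/4=O(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Extend $U$ to real arguments by \eqref{eq:Binet}. By scaling,
$\En(\mu[\mathsf M_n/\sqrt{n+1}])=E(n)$, where
\[
 E(x):=U(x)+\frac{C(x)}{x^2}-\frac12-\frac1{2x}+\frac12\log\Bigl(1+\frac1x\Bigr).
\]
This tends to $1/4$. The inequality $\frac12\coth\frac s2-\frac1s\ge
\frac s{12}-\frac{s^3}{720}$ gives $-x^3U'(x)\ge\frac1{12}-\frac1{60x^2}$.
Therefore, for $x\ge1$,
\[
 -x^3E'(x)=-x^3U'(x)+2C(x)-xC'(x)-\frac x{2(x+1)}>2C(x)-xC'(x)-\frac5{12}.
\]
The function $C$ is increasing and concave, so $2C-xC'$ is increasing and
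$C'(4)\le C_4-C_3$. For $x\ge4$, the values in Appendix~\ref{app:checks} give
\[
 2C(x)-xC'(x)\ge4C_3-2C_4>0.46>\tfrac5{12}.
\]
Thus $E$ decreases strictly on $[4,\infty)$. The appendix also shows that
$E(1)>E(2)>E(3)>E(4)$.
\end{proof}

\section{Monotonicity in the real Ginibre case}\label{sec:Ginibre}

We split the energy into a radial part and a positive series of angular modes.
Each of the two decreases separately.

In this section $\Gamma_a$ is a gamma variable of shape $a$ and unit scale. Let
$g_n$ be the density of $\Gamma_n$ and $Q_n(s)=\PP(\Gamma_n>s)$. Let $f_n$ and
$F_n$ be the density and distribution function of $\chi_n^2$. With $Q_0=0$ and
$F_0=1$,
\begin{equation}\label{eq:gamma}
 Q_{n-1}=Q_n-g_n,\qquad f_nF_{n-1}=f_nF_{n+1}+\frac{g_n}{\sqrt{2\pi s}} .
\end{equation}
Put $\eta(s)=\e^{2s}\operatorname{erfc}\sqrt{2s}$. This is a decreasing convex
function of $\sqrt s$, with $\eta(0)=1$ and $\eta'/2=\eta-(2\pi s)^{-1/2}$. In
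particular $\eta\le(2\pi s)^{-1/2}$, and $(1-\eta)/\sqrt s$ decreases.

\subsection{A positive angular series}
By \cite[Theorem 6.2]{Edelman} and \cite[Corollary 4.3]{EKS}, the nonreal
eigenvalues $x+\ii y$ and the real eigenvalues $x$ of $\mathsf G_n$ have the
densities
\[
 \sqrt{2/\pi}\,|y|\,\eta(y^2)\,Q_{n-1}(x^2+y^2),\qquad
 \frac{Q_{n-1}(x^2)}{\sqrt{2\pi}}+|x|f_n(x^2)F_{n-1}(x^2),
\]
with respect to area and length. Define the modes $m_{n,j}$, $j\ge0$, by
\[
 \E\sum_\lambda\mathbf 1_{|\lambda|^2\le s}\cos(2j\arg\lambda)
 =\int_0^sm_{n,j}(s')\dd s',
\]
where $\lambda$ runs over the eigenvalues. Put
$Z_n(s)=s-\int_0^sm_{n,0}(s')\dd s'$.

\begin{lemma}[Angular decomposition]\label{lem:modes}
There are decreasing functions $\kappa_j$ with values in $(0,1)$, independent of
$n$, such that
\begin{equation}\label{eq:modes}
\begin{aligned}
 m_{n,0}&=(1-\eta'/2)Q_{n-1}+f_nF_{n-1},\\
 m_{n,j}&=\frac{\kappa_jQ_{n-1}}{\sqrt{2\pi s}}+f_nF_{n-1},\qquad j\ge1 .
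\end{aligned}
\end{equation}
Moreover, $\F_0(\mu[\mathsf G_n/\sqrt n])=3/4+(\Rad_n+Y_n)/n^2$, where
\begin{align*}
 \Rad_n&=\int_0^\infty\bigl(Z_n(s)^2-(s-n)_+^2\bigr)\frac{\mathrm ds}{2s},\\
 Y_n&=\sum_{j\ge1}\frac1{2j}\iint\Bigl(\frac{\min(s,s')}{\max(s,s')}\Bigr)^j
 m_{n,j}(s)m_{n,j}(s')\dd s\dd s' .
\end{align*}
\end{lemma}

\begin{proof}
A standard integral for the error function gives
\[
 \sqrt{2/\pi}\,|y|\,\eta(y^2)
 =\frac2{\pi^{3/2}}\int_0^\infty\e^{-r^2}\Bigl(1-\frac{r^2}{r^2+2y^2}\Bigr)\dd r .
\]
Set $y=\sqrt s\sin\theta$ and $r=\sqrt{2s}\sinh a$. The average over $\theta$ of
$r^2\cos(2j\theta)/(r^2+2y^2)$ is $\e^{-2ja}\tanh a$. Adding the real
eigenvalues, we obtain \eqref{eq:modes} with
\[
 \kappa_j(s)=1-\int_0^\infty2r\e^{-r^2}\frac{\e^{-2ja}}{\cosh a}\dd r ;
\]
for $j=0$ the last integral is $\sqrt{2\pi s}\,\eta(s)$. Since $a$ decreases in
$s$, so does $\kappa_j$.

Next expand $-\log|z-z'|$ in a Fourier series in $\arg z-\arg z'$. Termwise
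integration is allowed, because $|\lambda|$ has a bounded density with Gaussian
tails. The symmetries $z\mapsto-z$ and $z\mapsto\bar z$ leave only the even
cosine modes, and the nonconstant ones contribute $Y_n/n^2$. If $G$ is the
distribution function of $|z|^2$ under $\mu[\mathsf G_n/\sqrt n]$, the constant
mode and the penalty contribute
\[
 \int_0^\infty\Bigl(\frac{G(u)^2-\mathbf 1_{u>1}}{2u}+1-G(u)\Bigr)\dd u
 =\frac34+\frac{\Rad_n}{n^2}.\qedhere
\]
\end{proof}

\subsection{One dilation for all modes}
Fix $n\ge1$ and put
\[
 c=\frac{n+1}n,\qquad b=\frac{2n+3}{2n+1}.
\]
We compare adjacent dimensions by the dilation $b$, which is slightly smaller
than the natural factor $c$.

\begin{lemma}[Comparison of adjacent dimensions]\label{lem:dilation}
For all $s,s'>0$,
\begin{equation}\label{eq:dilation}
\begin{gathered}
 b\,g_{n+1}(bs)\le\frac c{\sqrt b}\,g_n(s),\qquad
 Q_{n+1}(bs)\le\frac c{\sqrt b}\,Q_n(s),\\
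 b^2f_{n+1}(bs)f_{n+2}(bs')\le c\,f_n(s)f_{n+1}(s').
\end{gathered}
\end{equation}
Consequently $Y_{n+1}\le c^2Y_n$.
\end{lemma}

\begin{proof}
The two density ratios are
\[
 \frac{b^{n+1}}n\,s\,\e^{-(b-1)s},\qquad
 \frac{b^{n+3/2}}n\sqrt{ss'}\,\e^{-(b-1)(s+s')/2}.
\]
With $a=n+1/2$, we have $b=1+1/a$ and $s\e^{-s/a}\le a/\e$. Both density bounds
therefore follow from $(1+1/a)^{a+1}\le\e(1+1/(2a))$. This holds by Jensen's
inequality:
\[
 (a+1)\log\Bigl(1+\frac1a\Bigr)-1=\int_0^1\log\Bigl(1+\frac xa\Bigr)\dd x
 \le\log\Bigl(1+\frac1{2a}\Bigr).
\]
Integration gives the bound for $Q_{n+1}$. For $j\ge1$, \eqref{eq:gamma} shows that
\[
 m_{n,j}=\frac{\kappa_jQ_n+(1-\kappa_j)g_n}{\sqrt{2\pi s}}+f_nF_{n+1}.
\]
This expression is nondecreasing in $\kappa_j$, and
$\kappa_j(bs)\le\kappa_j(s)$. Hence $0\le b\,m_{n+1,j}(bs)\le c\,m_{n,j}(s)$.
The kernels in $Y_n$ are positive and dilation invariant, so the last assertion
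follows.
\end{proof}

\subsection{The radial correction}
The function $Z_n$ changes sign, so the same argument does not apply to it
directly. We write it in terms of three nonnegative functions. For independent
chi variables $\chi_n,\chi_{n+1}$, put
\[
 B_n(s)=\E(s-\Gamma_n)_+,\quad
 O_n(s)=\PP(\chi_n\chi_{n+1}<s<\chi_n^2),\quad q_n=\tfrac12(1-\eta)Q_n .
\]
A change of variables shows that $\Gamma=\chi_n\chi_{n+1}$ and
$\chi_n-\chi_{n+1}$ have the joint density
\[
 g_n(s)\frac{\e^{-x^2/2}}{\sqrt{2\pi}}\Bigl(1-\frac x{\sqrt{x^2+4s}}\Bigr),
 \qquad s>0,\ x\in\mathbb R .
\]
This recovers the classical fact that $\Gamma$ has the law of $\Gamma_n$. For the
ratio $\Theta=\chi_n/\chi_{n+1}$, integration over $x>0$ gives
\begin{equation}\label{eq:conditional}
 \PP(\Theta>1\mid\Gamma)=\tfrac12(1-\eta(\Gamma)),\qquad
 \E[(\Theta-1)_+\mid\Gamma]=\eta(\Gamma).
\end{equation}
Hence $O_n'=\frac12(1-\eta)g_n-f_nF_{n+1}$. Comparing derivatives by means of
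\eqref{eq:gamma} and \eqref{eq:modes}, we find
\begin{equation}\label{eq:Z}
 Z_n=B_n+O_n-q_n .
\end{equation}

The complex Ginibre ensemble has density $Q_n(|z|^2)/\pi$, so its function $Z_n$
is $B_n$. Let $\Rad_n^{\mathbb C}$ be the corresponding radial term. Then
$3/4+\Rad_n^{\mathbb C}/n^2$ is the second quantity in \eqref{eq:CDY}. With
$[f,g]:=\int_0^\infty fg\dd s/s$, identity \eqref{eq:Z} gives
\begin{equation}\label{eq:radial}
 \Rad_n=\Rad_n^{\mathbb C}-\tfrac12W_n+X_n+\tfrac12[O_n,O_n]+\tfrac12[q_n,q_n]-N_n,
\end{equation}
where
\[
 W_n=[B_n,Q_n],\qquad X_n=[B_n,O_n+\tfrac12\eta Q_n],\qquad N_n=[O_n,q_n].
\]
Below we use two standard facts. If $\Gamma_a'$ is an independent copy of
$\Gamma_a$, then $\E|\Gamma_a-\Gamma_a'|=2a\omega_a$. Also, $\sqrt a\,\omega_a$
increases with $a$.

\begin{lemma}[The positive terms]\label{lem:positive}
We have $O_{n+1}(bs)\le cO_n(s)$ and $q_{n+1}(bs)\le cq_n(s)$. Moreover,
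\[
 X_{n+1}\le\frac{2n}{2n+1}\,c^2X_n,\qquad X_n\ge\frac n2\,\omega_n\omega_{n/2}.
\]
In particular $X_1\ge1/(2\pi)$, and $X_n\ge3/16$ for $n\ge2$.
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq:dilation} and
$1-\eta(bs)\le\sqrt b\,(1-\eta(s))$.

\smallskip\noindent\emph{The step in $X_n$.}
The variables $\Gamma_a/a$ form a reverse martingale along a gamma process, so
they decrease in convex order. Hence $B_{n+1}(cs)\le cB_n(s)$. Since $B_{n+1}$ is
convex and vanishes at zero, also $B_{n+1}(bs)\le bB_n(s)$. Together with
\eqref{eq:dilation} this gives
\[
 [B_{n+1},\eta Q_{n+1}]\le c\sqrt b\,[B_n,\eta Q_n].
\]
Now write $(\chi_n,\chi_{n+1})=\sqrt{\Sigma_n}(\cos\alpha_n,\sin\alpha_n)$, where
$\Sigma_n\sim\chi^2_{2n+1}$ is independent of $\alpha_n$. For $f\ge0$,
\[
 [f,O_n]=\E\Bigl[\mathbf 1_{\alpha_n<\pi/4}
 \int_{\cos\alpha_n\sin\alpha_n}^{\cos^2\alpha_n}f(x\Sigma_n)\frac{\mathrm dx}x\Bigr].
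\]
The variable $\Sigma_{n+1}/b$ is below $\Sigma_n$ in convex order. The density of
$\alpha_{n+1}$ relative to that of $\alpha_n$ is
$\frac{2n+1}n\cos\alpha\sin\alpha\le\frac{2n+1}{2n}\le c/\sqrt b$. Since
$B_{n+1}(s)\le bB_n(s/b)$ and $B_n$ is convex, we conclude that
$[B_{n+1},O_{n+1}]\le c\sqrt b\,[B_n,O_n]$. It remains to note that
$\sqrt b\le(2n+2)/(2n+1)=2nc/(2n+1)$.

\smallskip\noindent\emph{The lower bound.}
By \eqref{eq:Z} and \eqref{eq:modes}, the function $O_n+\frac12(1+\eta)Q_n$ has
derivative $\frac12\eta'Q_{n-1}-f_nF_{n-1}\le-f_nF_n$. It vanishes at infinity,
so
\[
 O_n+\tfrac12\eta Q_n\ge\tfrac12(1-F_n^2-Q_n).
\]
The maximum of two independent $\chi_n^2$ variables has the form
$\Gamma_n(1+T)$. Here $\Gamma_n$ is their average, $T\ge0$ is independent of it,
and $\E T=\omega_{n/2}$. Since $B_n(s)/s$ increases,
\[
 X_n\ge\frac12\E\int_{\Gamma_n}^{\Gamma_n(1+T)}B_n(s)\frac{\mathrm ds}s
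 \ge\frac12\,\E T\;\E B_n(\Gamma_n)=\frac n2\,\omega_n\omega_{n/2}.\qedhere
\]
\end{proof}

\begin{lemma}[The negative terms]\label{lem:negative}
We have $W_1=1-\log2$, $W_n<1/2$, and
\[
 W_{n+1}=cW_n-\frac{1-\omega_n}{2n}.
\]
Moreover $N_n\le1/(12\sqrt3)$, and $N_n\le(24\pi(n-1))^{-1/2}$ for $n\ge2$.
\end{lemma}

\begin{proof}
From $B_n=s(1-Q_n)-n(1-Q_{n+1})$ we obtain
\[
 W_n/n=\omega_n-[Q_n,1-Q_{n+1}],
\]
which gives $W_1$. When $n$ is replaced by $n+1$, the bracket increases by
\[
 [g_{n+1},1-Q_{n+1}]-[Q_{n+1},g_{n+2}]=\frac{1-\omega_n}{2n}-\frac1{2(n+1)} .
\]
Here we used $g_{n+1}=sg_n/n$ and $\int g_ng_{n+1}\dd s=\omega_n/2$. Therefore
\[
 \frac{W_n}n-\frac{W_{n+1}}{n+1}=\frac{1-\omega_n}{2n(n+1)} .
\]
This is the stated recurrence. Since $0\le W_n/n\le\omega_n\to0$, summation gives
$W_n<1/2$.

The function $q_n(s)/\sqrt s$ decreases. Hence
\[
 N_n=\E\Bigl[\mathbf 1_{\Theta>1}\int_\Gamma^{\Gamma\Theta}q_n(s)\frac{\mathrm ds}s\Bigr]
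 \le2\,\E\bigl[q_n(\Gamma)(\sqrt\Theta-1)_+\bigr].
\]
Write $\eta$ for $\eta(\Gamma)$. Jensen's inequality on the event $\Theta>1$ and
\eqref{eq:conditional} give
\[
 2\,\E[(\sqrt\Theta-1)_+\mid\Gamma]\le\sqrt{1-\eta^2}-1+\eta\le\eta-\tfrac12\eta^2 .
\]
Thus $N_n\le\frac14\E[Q_n(\Gamma)\,\eta(1-\eta)(2-\eta)]$. The variable
$Q_n(\Gamma)$ is uniform on $(0,1)$. The cubic factor is at most $2/(3\sqrt3)$,
which gives the first bound. It is also at most $2\eta\le2(2\pi\Gamma)^{-1/2}$.
The second bound then follows from the Cauchy--Schwarz inequality and
$\E\Gamma^{-1}=1/(n-1)$.
\end{proof}

\subsection{Comparison with the complex decrement}

\begin{proof}[Proof of Theorem~\ref{thm:Ginibre}]
By Lemmas~\ref{lem:modes} and~\ref{lem:dilation}, the strict decrease follows once
$\Rad_{n+1}<c^2\Rad_n$. From \eqref{eq:CDY},
\[
 U(n)-U(n+1)=\sum_{k\ge1}\frac{2k}{2k+1}\,\frac1{(2n+1)^{2k+1}}
 >\frac2{3(2n+1)^3}>\frac1{12n(n+1)^2},
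\]
and hence
\[
 c^2\Rad_n^{\mathbb C}-\Rad_{n+1}^{\mathbb C}>\frac1{12n}+\frac{(2n+1)\omega_n}{4n}.
\]
Insert this and Lemmas~\ref{lem:positive} and~\ref{lem:negative} into
\eqref{eq:radial}. The two quadratic terms grow by a factor of at most $c^2$, and
$N_{n+1}\ge0$. We obtain $\Rad_n-c^{-2}\Rad_{n+1}>\Psi_n-N_n$, where
\begin{equation}\label{eq:Psi}
 \Psi_n:=\frac{n\omega_n-W_n}{2(n+1)}-\frac n{6(n+1)^2}+\frac{X_n}{2n+1}.
\end{equation}
For $n\ge7$ we have $\sqrt n\,\omega_n\ge\sqrt7\,\omega_7>0.554$ and
$(n+1)/\sqrt{n(n-1)}\le8/\sqrt{42}$. So
\[
 (n+1)\Psi_n>0.277\sqrt n-\frac14-\frac16+\frac3{32},\qquad
 (n+1)N_n<0.143\sqrt n .
\]
The difference exceeds $0.134\sqrt7-31/96>0$. For $n\le6$,
Appendix~\ref{app:checks} gives $\Psi_n>1/20>1/(12\sqrt3)\ge N_n$. The energy
therefore decreases strictly in every dimension.

It remains to identify the limit. For $j\ge1$, \eqref{eq:modes} shows that
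$\sqrt s\,m_{n,j}$ is uniformly bounded and has integral $O(n)$. Young's
inequality in the variable $\log s$ then gives
$Y_n\le\sum_jj^{-2}\int s\,m_{n,j}^2\dd s=O(n)$. In \eqref{eq:radial}, the bounds
$B_n\le s$ and $(1-\eta)^2=O(s)$ give $X_n+[q_n,q_n]=O(n)$. By
\eqref{eq:conditional}, $[O_n,O_n]\le\E(\log\Theta)_+\le1$. Thus
$\Rad_n+Y_n\le\Rad_n^{\mathbb C}+O(n)=o(n^2)$. Since $\F_0\ge3/4$, the limit is
$3/4$.
\end{proof}

\section{The elliptic interpolation}\label{sec:elliptic}

The planar energy is an average of the energies of the projections onto lines.
For the elliptic ensemble each projection is a smoothed GUE density, so
\eqref{eq:energy} applies.

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Let $z$ be a centered complex Gaussian variable with $\E|z|^2=1$ and
$\E z^2=\tau$. Define polynomials $p_m$ by
$\sum_mp_m(z)a^m/\sqrt{m!}=\exp(az-\tau a^2/2)$. The measure
$\mu[\mathsf X_{n,\tau}]$ has density $n^{-1}\sum_{m<n}|p_m|^2$ relative to the
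law of $z$; see \cite{FKS}.

\smallskip\noindent\emph{Projections.}
Put $z_\theta=\Re(\e^{-\ii\theta}z)$ and
$d_\theta=\E[zz_\theta]=(\e^{\ii\theta}+\tau\e^{-\ii\theta})/2$. Write
$\varrho=\varrho_\tau(\theta)$. Then $\E z_\theta^2=|d_\theta|^2(1+\varrho)$, and
\[
 \E\,\e^{\ii kz_\theta+az+a'\bar z-\tau(a^2+a'^2)/2}
 =\e^{aa'+\ii k(ad_\theta+a'\bar d_\theta)-k^2|d_\theta|^2(1+\varrho)/2}.
\]
The coefficient of $(aa')^m$ gives
\[
 \E\bigl[\e^{\ii kz_\theta}|p_m(z)|^2\bigr]=\e^{-\varrho t/2}\ell_m(t),
 \qquad t=k^2|d_\theta|^2 .
\]
So the projection of $\mu[\mathsf X_{n,\tau}]$, divided by $|d_\theta|$, has the
transform $\e^{-\varrho t/2}u_n/n$. Its second moment is $n+\varrho$. Taking
$\theta=0$ and $\theta=\pi/2$, we find that the penalty for
$\mathsf X_{n,\tau}/\sqrt n$ equals $1/2+1/(2n)$.

The averages over $\theta$ of $\log|2z_\theta|$, $\log|2d_\theta|$ and
$\varrho_\tau(\theta)$ are $\log|z|$, $0$ and $1$. Hence \eqref{eq:energy} gives
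\begin{align*}
 \F_\tau\bigl(\mu[\mathsf X_{n,\tau}/\sqrt n]\bigr)-U(n)
 &=\frac1{2n}-\frac1{2n^2}\,\E\int_0^\infty(1-\e^{-\varrho t})u_n^2\frac{\mathrm dt}t\\
 &=\frac1{2n^2}\,\E\int_0^{\varrho}\bigl(n-(\e^{-pt},u_n^2)\bigr)\dd p .
\end{align*}

\smallskip\noindent\emph{The moment sequence.}
By \eqref{eq:Laguerre}, $u_{m+1}^2-u_m^2=-(\ell_m^2)'$. Therefore
\[
 n-(\e^{-pt},u_n^2)=p\sum_{m<n}(\e^{-pt},\ell_m^2).
\]
The multiplication formula
$L_m(t/(1+p))=(1+p)^{-m}\sum_j\binom mjp^{m-j}L_j(t)$ yields
\[
 (\e^{-pt},\ell_m^2)=\frac1{(1+p)^{2m+1}}\sum_{j=0}^m\binom mj^2p^{2j}
 =\frac1{1+p}\,\E\Bigl|\frac{1+p\e^{\ii\phi}}{1+p}\Bigr|^{2m}.
\]
This proves the formula. For $0\le x<1$ the sequence
\[
 \frac1{n^2}\sum_{m<n}x^m=\frac1n\cdot\frac1{1-x}\int_x^1\xi^{n-1}\dd\xi
\]
is completely monotone and at most $1/n$. The remaining assertions follow.
\end{proof}

\section{Conclusion}

The dimension monotonicity proposed in \cite{CDY} holds from dimension one for
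the GOE and the real Ginibre ensemble, although neither is determinantal. It also
holds along the whole elliptic family. For the GOE and the elliptic ensemble the
energy exceeds the unitary value by $n^{-2}$ times a positive mixture of the
sequences $1-\xi^n$, which accounts for complete monotonicity. For the real
Ginibre ensemble our argument gives the sign of the first difference only. We do
not treat its convexity, the real Wishart case of \cite[Question 1.3]{CDY}, or
general $\beta$-ensembles.

\appendix
\section{Checks in small dimensions}\label{app:checks}

\subsection{The orthogonal ensemble for \texorpdfstring{$n\le4$}{n at most 4}}
We have $o_1=\e^{-t}$, and \eqref{eq:up} gives $o_3=2\e^{-t/2}+(1-4t)\e^{-t}$.
Hence $A_1=-\log2$ and $A_3=-32/3-4\log(3/2)-\log2$.

Let $n=2$ and $L=\log(2+\sqrt3)$. Then
\[
 \E_2y=\frac13+\frac83\int_0^1\frac{\mathrm dr}{4-3r^2}=\frac13+\frac{4L}{3\sqrt3},
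\]
so $D:=D_{2,2}=D_{2,1}+1/3=2L/(3\sqrt3)$. In the proof of
Proposition~\ref{prop:second} we now have $\delta_-=o_2$ and $\sigma=P_1=4/3-D$.
Formulas \eqref{eq:minus} and \eqref{eq:sigmaM} give $A_2=-9D$ and
$J_2=5D/2+2/3$. The proposition then determines $C_4$. The results, rounded to
five decimals, are
\[
\begin{array}{c|l|c|c}
 n&2C_n&2C_n&E(n)-1/4\\ \hline
 1&1-\log2&0.30685&0.03861\\
 2&5-2\sqrt3\,L&0.43792&0.01765\\
 3&17/6-4\log(3/2)-\log2&0.51833&0.01055\\
 4&31/3-77\sqrt3\,L/18&0.57556&0.00715
\end{array}
\]

\subsection{The real Ginibre ensemble for \texorpdfstring{$n\le6$}{n at most 6}}
Insert into \eqref{eq:Psi} the values $W_1=1-\log2$ and $W_2=7/4-2\log2$, and the
bound $W_n<1/2$ for $n\ge3$. Use $X_1\ge1/(2\pi)$ and $X_n\ge3/16$ for $n\ge2$.
This gives
\[
\begin{array}{c|cccccc}
 n&1&2&3&4&5&6\\ \hline
 \omega_n&1/2&3/8&5/16&35/128&63/256&231/1024\\
 \Psi_n>&0.0596&0.0648&0.0502&0.0535&0.0547&0.0549
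\end{array}
\]
Each entry in the last row exceeds $1/20$.

\end{document}
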